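\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
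\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Mc}{\check{M}}
\newcommand{\Qc}{\check{Q}}
\newcommand{\lc}{\check{\lambda}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Mtrop}{\calM^{\lc}_{\bfG^{\trop},\mathrm{ind}}(\Gamma)}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Fratila}{Fr{\u{a}}{\c{t}}il{\u{a}}}

\title{Tropicalizing principal bundles on a Tate curve\\ via factors of automorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, Kuhrs, Ulirsch, and Zakharov have shown that the essential skeleton of the moduli space of semistable principal bundles on a Tate curve is a moduli space of tropical principal bundles on a circle. We give a short proof, for all reductive groups and all degrees. Using monomial factors of automorphy, we present the two moduli spaces as the quotients of an analytic torus and of its tropicalization by the same discrete group. In these presentations the tropicalization map is the valuation.
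\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be an algebraically closed field of equicharacteristic $0$ that is complete for a nontrivial non-Archimedean valuation $\val$. Let $X$ be a Tate curve over $K$, with $X^\an=\Gm^\an/q^\Z$ and minimal skeleton $\Gamma=\R/\ell\Z$, where $\ell=\val(q)>0$. Every invertible analytic function on $\Gm^\an$ is a monomial $cz^m$, and every harmonic function with integer slope on $\R$ is of the form $a+mx$. So a line bundle on $X$ can be tropicalized by taking the valuation of its factor of automorphy. In this article we do the same for bundles under the normalizer of a maximal torus, and obtain a short proof of the main theorem of \cite{GKUZ}.

\subsection*{The skeleton of the moduli space of $\bfG$-bundles}

Let $\bfG$ be a connected reductive group over $K$. Fix a maximal torus $\bfT$ with cocharacter lattice $\Mc$, normalizer $\bfN$, and Weyl group $W$. The tropical counterpart of $\bfG$ proposed in \cite{GKUZ} is $\bfG^\trop=\Mc_\R\rtimes W$. An $\bfN$-bundle $E$ on $X$ whose $W$-torsor is pulled back from $\Gamma$ tropicalizes to a $\bfG^\trop$-bundle $\Trop(E)$ on $\Gamma$.

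Fix $\lc\in\pi_1(\bfG)$, and write $\calM=\calM_\bfG^{\lc,\sst}(X)$ for the moduli space of semistable $\bfG$-bundles of degree $\lc$. The degree singles out a $W$-torsor $\tau$ on $\Gamma$, called \emph{indecomposable}, and $\Mtrop$ denotes the space of semistable $\bfG^\trop$-bundles of degree $\lc$ with $W$-torsor $\tau$ (Definition~\ref{def:ind}).

\begin{maintheorem}[{\cite[Theorem 5.18]{GKUZ}}; see Theorem~\ref{thm:main}]\label{mainthm}
Every point $p\in\calM^\an$ is represented, over an extension of $K$, by a semistable bundle that is induced from an $\bfN$-bundle $E$ whose $W$-torsor is the pull-back of $\tau$. The bundle $\Trop(p)\coloneqq\Trop(E)$ does not depend on the choice of $E$, and it varies continuously with $p$. Moreover, if $\rho$ is the retraction to the essential skeleton $\Sigma(\calM)$, there is a commutative diagram
\[
\begin{tikzcd}[row sep=small]
 & \Sigma(\calM)\arrow[dd,"\cong"]\\
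\calM^\an\arrow[ur,"\rho"]\arrow[dr,"\Trop"'] & \\
 & \Mtrop
\end{tikzcd}
\]
whose vertical arrow is a homeomorphism.
\end{maintheorem}

Two conventions that are implicit in \cite[Section 5]{GKUZ} should be spelled out, since without them the statement fails for $\mathbf{SL}_2$. First, $\Sigma(\calM)$ and $\rho$ refer to $\calM$ as a finite quotient of an abelian variety, so that the relevant pluricanonical forms are the invariant forms on the cover (Section~\ref{sec:skeleton}). For $\mathbf{SL}_2$ the variety $\calM=\mathbb{P}^1$ has no nonzero pluricanonical forms of its own. Second, the tropical bundles have to be semistable, as announced at the start of that section (Example~\ref{ex:SL2}).

\subsection*{Outline of the proof}

As in \cite{GKUZ}, the algebraic input is \Fratila's description of $\calM$ in terms of a Levi subgroup $\bfL$. Let $\Lambda$ be the cocharacter lattice of the torus $\bfS=\bfL/[\bfL,\bfL]$. For a Tate curve, this description says that $\calM^\an=\bfS^\an/\Delta$, where $\Delta$ is an extension of a finite group by $\Lambda$. A computation in $\Z/n\Z$ shows that the discrete parts of the relevant factors of automorphy form a single conjugacy class (Lemma~\ref{lem:class}), and this gives $\Mtrop=\Lambda_\R/\Delta$. The bundle with factor $tz^m\dot w$ has coordinate $s=\det(t\dot w)$ in the first quotient, and its tropicalization has coordinate $\val(s)$ in the second. Finally, $\Sigma(\calM)$ is the image of the Gauss section of $\val\colon\bfS^\an\to\Lambda_\R$.

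\subsection*{Further discussion and earlier work}

Theorem~\ref{mainthm} is due to Gross, Kuhrs, Ulirsch, and Zakharov. It extends results for Jacobians \cite{BR} and for vector bundles \cite{GUZ}. The proof in \cite{GKUZ} describes tropical bundles by equivariant descent along Galois covers. It then proves a tropical determinant theorem by a stabilizer computation, a count, and a central extension, and passes to semistable bundles by comparing centralizers with normalizers in $W$. Here Lemma~\ref{lem:class} and Proposition~\ref{prop:tropical} replace all of these steps. To define $\Trop$, that proof also establishes an isomorphism between the stacks of stable $\bfN$-bundles and stable $\bfG$-bundles. We need no such uniqueness statement, because the formula $s\mapsto\val(s)$ applies to every reduction. We do not reprove this isomorphism, nor the results of \cite{GKUZ} on graphs of higher genus.

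Our tools are classical. The description of principal bundles on $\mathbb{C}^*/q^\Z$ by twisted conjugacy classes of loops goes back to Looijenga (see \cite{BG}). Its analogue on a metric circle appears in \cite[Example 4.8]{GKUZ}, and factors of automorphy are used in \cite{GKUW} to tropicalize vector bundles on abelian varieties. The vector $\nu$ in Section~\ref{sec:tropical} is modeled on the Newton point of Kottwitz \cite{Kottwitz}. We compute the skeleton with Temkin's K\"ahler seminorm \cite{Temkin}, as Halle and Nicaise do for abelian varieties in \cite[Proposition 4.3.2]{HN}. For finite quotients over discretely valued fields, see \cite{BM, GO}.

\section{Semistable bundles on a Tate curve}

In this section we recall \Fratila's theorem and restate it as a uniformization of $\calM^\an$. Throughout the article, $K'$ denotes a complete and algebraically closed valued extension of $K$.

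\subsection{Degrees, slopes, and the Levi subgroup}

Put $V=\Mc_\R$ and fix a set of simple roots. For $a,b\in V$ we write $a\leq b$ if $b-a$ is a nonnegative combination of simple coroots. A standard Levi subgroup $\bfH\subseteq\bfG$, possibly $\bfG$ itself, has a Weyl group $W_\bfH$, a coroot lattice $\Qc_\bfH$ with real span $V_\bfH$, and a fundamental group $\pi_1(\bfH)=\Mc/\Qc_\bfH$, on which $W_\bfH$ acts trivially. The \emph{slope map} $\phi_\bfH\colon V\to V$ is the average over $W_\bfH$. Its kernel is $V_\bfH$, so it is also defined on $\pi_1(\bfH)$. The \emph{degree} of an $\bfH$-bundle is an element of $\pi_1(\bfH)$. It is locally constant in families, and a $\bfT$-bundle of degree $m\in\Mc$ induces an $\bfH$-bundle whose degree is the class of $m$ (see \cite[Theorem 5.8]{Hoffmann}).

\begin{theorem}[{\cite[Lemma 2.12 and Corollary 4.3]{Fra16}, \cite[Section 1]{Fra21}}]\label{thm:Fratila}
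There are a standard Levi subgroup $\bfL$ and a degree $\lc_\bfL\in\pi_1(\bfL)$ with the following properties.
\begin{enumerate}[(i)]
\item The degree $\lc_\bfL$ is the unique lift of $\lc$ to $\pi_1(\bfL)$ with $\phi_\bfL(\lc_\bfL)=\phi_\bfG(\lc)$, and $\bfL$ is the smallest standard Levi subgroup admitting such a lift.
\item We have $\bfL^{\mathrm{ad}}=\prod_i\mathbf{PGL}_{n_i}$, and the image $(d_i)_i$ of $\lc_\bfL$ in $\prod_i\Z/n_i\Z$ satisfies $\gcd(d_i,n_i)=1$ for all $i$.
\item The quotient map $\det\colon\bfL\to\bfS=\bfL/[\bfL,\bfL]$ induces an isomorphism from $A\coloneqq\calM_\bfL^{\lc_\bfL,\sst}(X)$ to the moduli space $\calM_\bfS^{\delta}(X)$ of $\bfS$-bundles of degree $\delta=\det(\lc_\bfL)$.
\item Extension of the structure group defines a morphism $\pi\colon A\to\calM$, which is the quotient by the finite group $N_\bfG(\bfL)/\bfL$.
\end{enumerate}
\end{theorem}

We keep this notation from now on. Let $\Lambda$ be the cocharacter lattice of $\bfS$, and denote the surjections $\Mc\to\Lambda$ and $V\to\Lambda_\R=V/V_\bfL$ by a bar. Let $W'\subseteq W$ be the stabilizer of $V_\bfL$. The coroots of $\bfL$ are the coroots that lie in $V_\bfL$, so $W'$ is the image of $\bfN\cap N_\bfG(\bfL)$. In particular, $W'$ normalizes $W_\bfL$ and acts on $\bfS$. It surjects onto $N_\bfG(\bfL)/\bfL$ because the maximal tori of $\bfL$ are conjugate, and it fixes $\lc_\bfL$ and $\delta$ by the uniqueness in (i). The group
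\[
\Delta=\Lambda\rtimes W'
\]
acts on $\bfS$ by $(k,v).s=q^k\,v(s)$, where $q^k=k(q)$, and on $\Lambda_\R$ by $(k,v).a=\ell k+va$. The valuation map $\val\colon\bfS^\an\to\Lambda_\R$ is continuous and $\Delta$-equivariant.

\subsection{Uniformization}

An analytic map $g$ from $\Gm^\an$ to a linear algebraic group, defined over $K'$, determines a principal bundle $E(g)$ on $X_{K'}$, which is algebraic by GAGA. Its local sections are the solutions of $f(z)=g(z)f(qz)$. Writing $\sigma(h)(z)=h(qz)$, we have $E(g)\cong E(g')$ if and only if $g$ and $g'$ are \emph{$\sigma$-conjugate}, meaning that $g'=hg\,\sigma(h)^{-1}$ for some $h$.

The theta function $\theta(z)=\prod_{j\geq0}(1-q^jz)\prod_{j\geq1}(1-q^j/z)$ has simple zeros along $q^\Z$ and satisfies $\theta(z)=-z\,\theta(qz)$. Hence the section $\theta(z/c)$ gives an isomorphism
\begin{equation}\label{eq:theta}
\calO([c])\cong E(-z/c)\ .
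\end{equation}
It follows that every line bundle on $X_{K'}$ becomes trivial on $\Gm^\an$, and that $E(cz^d)$ is the line bundle of the divisor $[(-1)^d/c]+(d-1)[1]$. So $c\mapsto E(cz^d)$ identifies $\Gm^\an/q^\Z$ with $\Pic^d(X)^\an$. Taking products, we see that $s\mapsto E(sz^\delta)$ identifies $\bfS^\an/q^\Lambda$ with $\calM_\bfS^\delta(X)^\an$.

\begin{proposition}\label{prop:uniformization}
The composition
\[
u\colon\bfS^\an\xrightarrow{\ s\mapsto E(sz^\delta)\ }\calM_\bfS^\delta(X)^\an\xrightarrow{\ \det^{-1}\ }A^\an\xrightarrow{\ \pi\ }\calM^\an
\]
induces a homeomorphism $\bfS^\an/\Delta\cong\calM^\an$.
\end{proposition}

\begin{proof}
The determinant is $W'$-equivariant, and so is the first map, since $W'$ fixes $\delta$. Therefore $\bfS^\an/\Delta=A^\an/W'$. As $\calM=A/W'$, the group $W'$ acts transitively on the fibers of $A^\an\to\calM^\an$, by the conjugacy of primes and of extensions of absolute values. Thus $A^\an/W'\to\calM^\an$ is a continuous bijection of compact Hausdorff spaces.
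\end{proof}

\section{Tropical principal bundles on a metric circle}\label{sec:tropical}

In this section we prove the tropical counterpart of Proposition~\ref{prop:uniformization}.

\subsection{Degree and semistability}

A \emph{$\bfG^\trop$-bundle} on $\Gamma$ is a torsor under $(\Mc\otimes\calH_\Gamma)\rtimes W$, where $\calH_\Gamma$ is the sheaf of harmonic functions with integer slopes. The pull-back of this sheaf to $\R$ is constant, with group of sections
\[
\calG=(V\times\Mc)\rtimes W\ .
\]
Here $(a,m,w)$ stands for the function $x\mapsto(a+xm,w)$, and translation by $\ell$ acts by $\sigma(a,m,w)=(a+\ell m,m,w)$. Torsors under a constant sheaf on $\R$ are trivial. So every bundle on $\Gamma$ is isomorphic to the sheaf $F(g)$ of solutions of $f(x)=g(x)f(x+\ell)$ for some $g\in\calG$, and $g$ is unique up to $\sigma$-conjugacy. The moduli space of bundles is thus a quotient of $\calG$, and we give it the quotient topology. The $\sigma$-conjugate of $(a,m,w)$ by $(b,k,v)$ is $(a',m',w')$, where
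\begin{equation}\label{eq:gauge}
w'=vwv^{-1}\ ,\qquad m'=vm+(1-w')k\ ,\qquad a'=va+(1-w')b-\ell w'k\ .
\end{equation}
The first two formulas describe ordinary conjugation by $(k,v)$ in $\Mc\rtimes W$.

In these coordinates the definitions of \cite[Section 4.1]{GKUZ} read as follows. The $W$-torsor of $F(a,m,w)$ has monodromy $w$, and its \emph{degree} is the class of $m$ in $\pi_1(\bfG)$. Its reductions to a standard parabolic subgroup $V\rtimes W_\bfH$ are given by the $\sigma$-conjugates $(a',m',w')$ with $w'\in W_\bfH$. The bundle is \emph{semistable} if $\phi_\bfH(m')\leq\phi_\bfG(m)$ for all $\bfH$ and all such reductions.

For $(m,w)\in\Mc\rtimes W$ with $w$ of order $n$, put
\[
\nu=\nu(m,w)=\tfrac1n\big(m+wm+\dots+w^{n-1}m\big)\ ,\qquad\text{so that}\qquad (m,w)^n=(n\nu,1)\ .
\]
Conjugation by $(k,v)$ replaces $\nu$ with $v\nu$. If $w\in W_\bfH$, then $\phi_\bfH(m)=\phi_\bfH(\nu)$.

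\begin{lemma}\label{lem:semistable}
The bundle $F(a,m,w)$ is semistable if and only if $\nu(m,w)$ is $W$-invariant.
\end{lemma}

\begin{proof}
If $\nu$ is $W$-invariant, every reduction satisfies $\phi_\bfH(m')=\nu=\phi_\bfG(m)$. Conversely, let the bundle be semistable. After a conjugation $\nu$ is dominant. Its stabilizer is then of the form $W_\bfH$ and contains $w$, so that $\nu=\phi_\bfH(m)\leq\phi_\bfG(m)=\phi_\bfG(\nu)$. Dominance also gives $v\nu\leq\nu$ for all $v\in W$, and hence $\phi_\bfG(\nu)\leq\nu$. Thus $\nu=\phi_\bfG(\nu)$.
\end{proof}

\subsection{Indecomposable bundles}

An element $w$ of $W_\bfL=\prod_iS_{n_i}$ is \emph{indecomposable} if each of its components $w_i$ is an $n_i$-cycle, or equivalently if $(1-w)V=V_\bfL$. These elements form one conjugacy class of $W_\bfL$.

\begin{definition}\label{def:ind}
Let $\tau$ be the $W$-torsor on $\Gamma$ whose monodromy is an indecomposable element of $W_\bfL$. We write $\Mtrop$ for the space of semistable $\bfG^\trop$-bundles of degree $\lc$ whose $W$-torsor is isomorphic to $\tau$, and we set
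\[
\calC=\big\{(m,w)\in\Mc\rtimes W_\bfL : \text{$m$ has class $\lc_\bfL$ in $\pi_1(\bfL)$ and $w$ is indecomposable}\big\}\ .
\]
\end{definition}

\begin{lemma}\label{lem:class}
The set $\calC$ has the following properties.
\begin{enumerate}[(i)]
\item Let $w\in W_\bfL$ be indecomposable. Then $(m,w)\in\calC$ if and only if $m$ has class $\lc$ in $\pi_1(\bfG)$ and $\nu(m,w)$ is $W$-invariant.
\item Conjugation by $\Mc\rtimes W'$ preserves $\calC$.
\item Any two elements of $\calC$ are conjugate under $\Qc_\bfL\rtimes W_\bfL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $(1-w)V=V_\bfL$, the element $w$ has the same fixed vectors as $W_\bfL$, and $\nu(m,w)=\phi_\bfL(m)$. This vector is $W$-invariant if and only if it equals $\phi_\bfG(m)$. Now apply Theorem~\ref{thm:Fratila}(i).

(ii) The group $W'$ normalizes $W_\bfL$ and preserves $V_\bfL$, so it preserves indecomposability. It also fixes $\lc_\bfL$, and the term $(1-w')k$ in \eqref{eq:gauge} lies in $\Qc_\bfL$.

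(iii) After conjugating by $W_\bfL$, we may assume that the two elements are $(m,w)$ and $(m+c,w)$, where $c\in\Qc_\bfL$ and $w_i=(1\,2\cdots n_i)$ for all $i$. We have $\Qc_\bfL=\bigoplus_i\Qc_i$, where $\Qc_i\subseteq\Z^{n_i}$ consists of the vectors with coordinate sum zero. Treating one summand at a time, we may assume $c\in\Qc_i$. Conjugation by $(k,w_i^j)$ with $k\in\Qc_i$ fixes $w$ and adds
\[
(w_i^j-1)m+(1-w_i)k
\]
to $m$. The homomorphism
\[
\Qc_i\longrightarrow\Z/n_i\Z\ ,\qquad (c_1,\dots,c_{n_i})\longmapsto c_1+2c_2+\dots+n_ic_{n_i}
\]
has kernel $(1-w_i)\Qc_i$. The vector $(w_i^j-1)m$ depends only on the image of $m$ in the cocharacter lattice $\Z^{n_i}/\Z(1,\dots,1)$ of $\mathbf{PGL}_{n_i}$. This image has coordinate sum $d_i$ modulo $n_i$, so the homomorphism sends $(w_i^j-1)m$ to $jd_i$. As $d_i$ is a unit, we obtain $c$ for suitable $j$ and $k$.
\end{proof}

\begin{proposition}\label{prop:tropical}
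The points of $\Mtrop$ are the bundles $F(a,m,w)$ with $a\in V$ and $(m,w)\in\calC$. Sending such a bundle to $\overline a$ defines a homeomorphism
\[
\psi\colon\Mtrop\longrightarrow\Lambda_\R/\Delta\ .
\]
\end{proposition}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:semistable} and~\ref{lem:class}(i). So $V\times\calC$ surjects onto both spaces. Both surjections are continuous and open, because $V\times\calC$ is open in $\calG$ and quotient maps of group actions are open. It remains to see that they have the same fibers. Let $g=(a,m,w)$ and $g'=(a',m',w')$ lie in $V\times\calC$.

Suppose that $g'$ is the $\sigma$-conjugate of $g$ by $(b,k,v)$. Then $vV_\bfL=v(1-w)V=(1-w')V=V_\bfL$, so $v\in W'$. Reducing \eqref{eq:gauge} modulo $V_\bfL$ gives $\overline{a'}=v\overline a-\ell\overline k$, which lies in the $\Delta$-orbit of $\overline a$.

Conversely, suppose that $\overline{a'}=v\overline a-\ell\overline k$ with $v\in W'$ and $k\in\Mc$. We modify $g$ by three $\sigma$-conjugations. The first, by $(0,k,v)$, achieves $\overline a=\overline{a'}$, and it keeps $(m,w)$ in $\calC$ by Lemma~\ref{lem:class}(ii). The second, by an element of $\Qc_\bfL\rtimes W_\bfL$, leaves $\overline a$ unchanged and achieves $(m,w)=(m',w')$ by Lemma~\ref{lem:class}(iii). Now $a'-a\in V_\bfL$ is of the form $(1-w)b$, and the third, by $(b,0,1)$, takes $g$ to $g'$.
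\end{proof}

\begin{example}\label{ex:SL2}
For $\mathbf{GL}_n$ and degree $d$, put $h=\gcd(n,d)$. Then $\bfL=(\mathbf{GL}_{n/h})^h$ and $\Lambda_\R/\Delta=\Gamma^h/S_h$, as in \cite{GUZ}. For $\mathbf{SL}_2$ we have $\bfL=\bfT$, and $\Lambda_\R/\Delta=\Gamma/\{\pm1\}$ is an interval. Here all the bundles $F(a,m,1)$ with $m\in\Z$ have degree $0$ and $W$-torsor $\tau$. They form infinitely many components, indexed by $|m|$, and semistability selects the one with $m=0$.
\end{example}

\section{Tropicalization and the essential skeleton}

In this section we tropicalize $\bfN$-bundles, locate the essential skeleton in the uniformization of $\calM^\an$, and deduce Theorem~\ref{mainthm}.

\subsection{Tropicalizing $\bfN$-bundles}

By \cite{Tits}, there is a finite subgroup of $\bfN(K)$ that surjects onto $W$. We choose a lift $\dot w$ of each $w\in W$ in this subgroup. Since $\Gm^\an$ is connected and its invertible functions are monomials, the group of analytic maps from $\Gm^\an$ to $\bfN$ over $K'$ is
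\[
\calN=\big\{tz^m\dot w : t\in\bfT(K'),\ m\in\Mc,\ w\in W\big\}\ .
\]
Torsion points of $\bfT$ have valuation zero, so the map
\[
\val\colon\calN\longrightarrow\calG\ ,\qquad tz^m\dot w\longmapsto(\val(t),m,w)
\]
is a homomorphism, and it commutes with $\sigma$. Another choice of finite subgroup changes it only by conjugation with an element of $V$, because $H^1(W,V)=0$.

Let $E$ be an $\bfN$-bundle on $X_{K'}$ whose $W$-torsor is pulled back from $\Gamma$. This torsor becomes trivial on the Tate curve $X_n$ with $X_n^\an=\Gm^\an/q^{n\Z}$ for some $n$, so the pull-back of $E$ to $X_n$ reduces to $\bfT$. By \eqref{eq:theta}, applied to $X_n$, the bundle $E$ becomes trivial on $\Gm^\an$. Hence $E\cong E(g)$ for some $g=tz^m\dot w\in\calN$, which is unique up to $\sigma$-conjugacy, and $w$ is the monodromy of the $W$-torsor.

\begin{definition}
The \emph{tropicalization} of $E\cong E(g)$ is the $\bfG^\trop$-bundle $\Trop(E)=F(\val(g))$.
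\end{definition}

\begin{remark}\label{rem:comparison}
In \cite[Section 5.2]{GKUZ}, one pulls $E$ back to a $\bfT$-bundle on a cover, tropicalizes the associated line bundles by specializing divisors, and descends to $\Gamma$. The result is the same. Indeed, pulling back to the cover of degree $n$ replaces a factor $g$ with $g\,\sigma(g)\cdots\sigma^{n-1}(g)$, on the analytic and on the tropical side, and $\val$ respects this operation. So it suffices to compare the two constructions for the line bundles \eqref{eq:theta}. On the skeleton $\R$ of $\Gm^\an$, the function $\val\theta(z/c)$ is a piecewise linear section of $F(\val(-z/c))$. Its slope changes by one at each point of $\val(c)+\ell\Z$ and nowhere else. Thus $\Trop(\calO([c]))$ is the line bundle of the divisor $[\val(c)]$.
\end{remark}

\begin{lemma}\label{lem:algebraic}
Let $g=tz^m\dot w\in\calN$, and let $\bfH$ be a standard Levi subgroup with $w\in W_\bfH$. Denote by $E_\bfH(g)$ the $\bfH$-bundle with factor $g$. Its degree is the class of $m$ in $\pi_1(\bfH)$, and it is semistable if and only if $\nu(m,w)$ is $W_\bfH$-invariant.
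\end{lemma}

\begin{proof}
The bundles with factors $z^mh$, for $h\in\bfH$, form an analytic family over the connected space $\bfH^\an$. This family is algebraic over every affinoid domain, by relative GAGA \cite{Kopf} applied to its associated vector bundles. So its degree is constant. At $h=t\dot w$ we find $E_\bfH(g)$, and at $h=1$ we find a bundle induced from a $\bfT$-bundle of degree $m$.

Let $n$ be the order of $w$. The pull-back of $E_\bfH(g)$ to $X_n$ has factor $g\,\sigma(g)\cdots\sigma^{n-1}(g)=t'z^{n\nu}$ for some $t'\in\bfT(K')$. Its adjoint bundle is therefore the sum of a trivial bundle and of line bundles of degrees $n\langle\alpha,\nu\rangle$, one for each root $\alpha$ of $\bfH$. This sum is semistable if and only if all these degrees vanish, that is, if and only if $\nu$ is $W_\bfH$-invariant. In characteristic $0$, a principal bundle is semistable if and only if its adjoint bundle is \cite{RR}, and a vector bundle is semistable if and only if its pull-back to a finite cover is \cite[Lemma 3.2.2]{HL}.
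\end{proof}

\subsection{The essential skeleton}\label{sec:skeleton}

Since $K$ is not discretely valued, we use Temkin's extension \cite{Temkin} of the weight function of Musta\c{t}\u{a} and Nicaise \cite{MN}. For a valued extension $\calK/K$, the \emph{K\"ahler seminorm} is the largest non-Archimedean $\calK$-seminorm on $\Omega_{\calK/K}$ with $\|df\|\leq|f|$ for all $f\in\calK$. It induces seminorms on exterior and tensor powers. Taking for $\calK$ the completed residue field of a point $p$ of a smooth analytic space, we obtain a number $\|\eta\|_p$ for each pluricanonical form $\eta$.

Let $\calM^\circ\subseteq\calM$ be the dense open subset over which $\pi\colon A\to\calM$ is \'etale. Consider the nonzero pluricanonical forms $\eta$ on $\calM^\circ$ for which $\pi^*\eta$ extends to $A$; they correspond to the invariant forms on $A$. The \emph{essential skeleton} $\Sigma(\calM)$ is the union, over all these $\eta$, of the loci where $\|\eta\|$ attains its maximum.

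The \emph{Gauss section} $\gamma\colon\Lambda_\R\to\bfS^\an$ sends $a$ to the valuation $\sum_\chi c_\chi\chi\mapsto\min_\chi\big(\val(c_\chi)+\langle\chi,a\rangle\big)$. It is a continuous and $\Delta$-equivariant section of $\val$. The map $\gamma\circ\val$ induces Berkovich's canonical retraction of $A^\an=\bfS^\an/q^\Lambda$ (see \cite[Section 6.5]{Berkovich}), and $\rho$ is the retraction that this induces on $\calM^\an$. In other words,
\begin{equation}\label{eq:rho}
\rho\circ u=u\circ\gamma\circ\val\ .
\end{equation}

To see that the image of $\rho$ is $\Sigma(\calM)$, we need two general properties of the K\"ahler seminorm. Let $\omega=d\log\chi_1\wedge\dots\wedge d\log\chi_r$ for a basis $\chi_1,\dots,\chi_r$ of the characters of $\bfS$. The first property is \cite[Theorem 8.1.2]{Temkin}, which for these coordinates says that
\begin{equation}\label{eq:Temkin}
\|\omega\|_p\leq1\ \text{ for all $p\in\bfS^\an$, with equality if and only if $p\in\gamma(\Lambda_\R)$.}
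\end{equation}
The second is also known (compare \cite[Section 5]{Temkin}), and we include the argument.

\begin{lemma}\label{lem:etale}
If $f$ is an \'etale morphism of smooth $K$-analytic spaces, then $\|f^*\eta\|_p=\|\eta\|_{f(p)}$.
\end{lemma}

\begin{proof}
The extension of completed residue fields is finite, and it is tame because the residue characteristic is $0$. By \cite[Chapter II, \S7]{Neukirch}, it is a tower of extensions $\calK'=\calK(y)$ with an orthogonal basis $1,y,\dots,y^{e-1}$, of the following two kinds. Either $y^e\in\calK$ and $|e|=1$, or $|y|=1$ and $y$ is a root of a monic polynomial $P$ over the valuation ring of $\calK$ with $|P'(y)|=1$.

Give $\Omega_{\calK'/K}=\Omega_{\calK/K}\otimes_\calK\calK'$ the tensor product seminorm. Differentiating the equation of $y$ shows $\|dy\|\leq|y|$ in both cases. By the Leibniz rule and orthogonality, $\|dh\|\leq|h|$ for all $h\in\calK'$, so this seminorm is at most the K\"ahler seminorm of $\calK'$. The opposite inequality follows from the maximality of the K\"ahler seminorm of $\calK$. Hence the K\"ahler seminorm of $\calK'$ is obtained from that of $\calK$ by extension of scalars, and the same then holds for exterior and tensor powers.
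\end{proof}

\begin{proposition}\label{prop:skeleton}
We have $\Sigma(\calM)=u(\gamma(\Lambda_\R))$.
\end{proposition}

\begin{proof}
The form $\omega$ descends to a nowhere vanishing form on the projective variety $A$. So every form $\eta$ in the definition of $\Sigma(\calM)$ satisfies $u^*\eta=c\,\omega^{\otimes j}$ with $c\in K^*$ and $j\geq1$. Such forms exist, since $W'$ acts on $\omega$ by signs and hence fixes $\omega^{\otimes2}$. The map $u$ is surjective, and it is \'etale over $\calM^\circ$, where Lemma~\ref{lem:etale} gives $\|\eta\|_{u(p)}=|c|\cdot\|\omega\|_p^j$. All Gauss points lie over $\calM^\circ$, as they lie on no proper closed analytic subset of $\bfS^\an$. By \eqref{eq:Temkin}, the locus where $\|\eta\|$ is maximal is therefore $u(\gamma(\Lambda_\R))$.
\end{proof}

\subsection{Tropicalizing semistable $\bfG$-bundles}

Call an $\bfN$-bundle on some $X_{K'}$ \emph{admissible} if its $W$-torsor is the pull-back of $\tau$ and the induced $\bfG$-bundle is semistable of degree $\lc$. An admissible bundle $E$ determines a $K'$-point of $\calM$, and hence a point $[E]\in\calM^\an$.

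\begin{theorem}\label{thm:main}
Every point of $\calM^\an$ is of the form $[E]$ for an admissible $\bfN$-bundle $E$, and $[E]\mapsto\Trop(E)$ is a well-defined continuous map
\[
\Trop\colon\calM^\an\longrightarrow\Mtrop\ .
\]
It satisfies $\Trop\circ\rho=\Trop$, and its restriction to $\Sigma(\calM)$ is a homeomorphism onto $\Mtrop$.
\end{theorem}

\begin{proof}
If the $W$-torsor of $E(tz^m\dot w)$ is the pull-back of $\tau$, we can conjugate by a constant to make $w$ an indecomposable element of $W_\bfL$. By Lemma~\ref{lem:algebraic} for $\bfH=\bfG$ and Lemma~\ref{lem:class}(i), the admissible bundles are therefore exactly the bundles $E=E(g)$ with $g=tz^m\dot w$ and $(m,w)\in\calC$.

For such a factor $g$, put $s=\det(t\dot w)\in\bfS(K')$. By Lemma~\ref{lem:algebraic} for $\bfH=\bfL$, the bundle $E_\bfL(g)$ is semistable of degree $\lc_\bfL$. Its determinant is $E(sz^\delta)$, and it induces the same $\bfG$-bundle as $E$. On the tropical side, $\Trop(E)=F(\val(t),m,w)$ lies in $\Mtrop$ by Proposition~\ref{prop:tropical}, and $\overline{\val(t)}=\val(s)$ because $\dot w$ has finite order. Thus
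\begin{equation}\label{eq:coordinates}
[E]=u(s)\qquad\text{and}\qquad\psi(\Trop(E))=\val(s)\bmod\Delta\ .
\end{equation}
The maps $\det\colon\bfT(K')\to\bfS(K')$ and $u$ are surjective, so every point of $\calM^\an$ is of the form $[E]$ for a suitable $K'$. By \eqref{eq:coordinates}, the bundle $\Trop(E)$ is the image of $[E]$ under the continuous map
\[
\calM^\an\cong\bfS^\an/\Delta\xrightarrow{\ \val\ }\Lambda_\R/\Delta\cong\Mtrop
\]
given by Propositions~\ref{prop:uniformization} and~\ref{prop:tropical}. This proves the first assertion.

The map $u\circ\gamma$ now induces a continuous section $\iota$ of $\Trop$. Its image is $\Sigma(\calM)$ by Proposition~\ref{prop:skeleton}, so $\iota$ is inverse to the restriction of $\Trop$ to $\Sigma(\calM)$. Finally, \eqref{eq:rho} says that $\rho=\iota\circ\Trop$, and hence $\Trop\circ\rho=\Trop$.
\end{proof}

\begin{remark}
In \cite[Sections 5.3 and 5.4]{GKUZ}, a point of $\calM^\an$ is tropicalized by lifting it to a stable $\bfL$-bundle and reducing that bundle to $\bfN\cap\bfL$, with indecomposable monodromy. The induced $\bfN$-bundle is admissible. By Remark~\ref{rem:comparison}, the map of Theorem~\ref{thm:main} is therefore the tropicalization map of \cite{GKUZ}.
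\end{remark}

\begin{thebibliography}{GKUW23}

\bibitem[Ber90]{Berkovich}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs, vol.~33, Amer. Math. Soc., 1990.

\bibitem[BG96]{BG}
V.~Baranovsky and V.~Ginzburg, \emph{Conjugacy classes in loop groups and $G$-bundles on elliptic curves}, Internat. Math. Res. Notices (1996), no.~15, 733--751.

\bibitem[BM19]{BM}
M.~V. Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. \textbf{155} (2019).

\bibitem[BR15]{BR}
M.~Baker and J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015).

\bibitem[Fr\u{a}16]{Fra16}
D.~\Fratila, \emph{On the stack of semistable $G$-bundles over an elliptic curve}, Math. Ann. \textbf{365} (2016); arXiv:1406.6593.

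\bibitem[Fr\u{a}21]{Fra21}
D.~\Fratila, \emph{Revisiting the moduli space of semistable $G$-bundles over elliptic curves}, Math. Res. Lett. \textbf{28} (2021); arXiv:1703.09959.

\bibitem[GKUW23]{GKUW}
A.~Gross, I.~Kaur, M.~Ulirsch, and A.~Werner, \emph{Semi-homogeneous vector bundles on abelian varieties: moduli spaces and their tropicalization}, arXiv:2312.12980.

\bibitem[GKUZ25]{GKUZ}
A.~Gross, A.~Kuhrs, M.~Ulirsch, and D.~Zakharov, \emph{Tropical reductive groups and principal bundles on metric graphs}, arXiv:2511.05422.

\bibitem[GO22]{GO}
K.~Goto and Y.~Odaka, \emph{Special Lagrangian fibrations, Berkovich retraction, and crystallographic groups}, arXiv:2206.14474.

\bibitem[GUZ22]{GUZ}
A.~Gross, M.~Ulirsch, and D.~Zakharov, \emph{Principal bundles on metric graphs: the $\mathrm{GL}_n$ case}, Adv. Math. \textbf{411} (2022); arXiv:2206.10219.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

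\bibitem[HN18]{HN}
L.~H. Halle and J.~Nicaise, \emph{Motivic zeta functions of degenerating Calabi--Yau varieties}, Math. Ann. \textbf{370} (2018); arXiv:1701.09155.

\bibitem[Hof10]{Hoffmann}
N.~Hoffmann, \emph{On moduli stacks of $G$-bundles over a curve}, Affine flag manifolds and principal bundles, Birkh\"auser, 2010.

\bibitem[K\"op74]{Kopf}
U.~K\"opf, \emph{\"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schr. Math. Inst. Univ. M\"unster (2), Heft 7, 1974.

\bibitem[Kot85]{Kottwitz}
R.~E. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. \textbf{56} (1985), 201--220.

\bibitem[MN15]{MN}
M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015).

\bibitem[Neu99]{Neukirch}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren der mathematischen Wissenschaften, vol.~322, Springer, 1999.

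\bibitem[RR84]{RR}
S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. (2) \textbf{36} (1984), 269--291.

\bibitem[Tem16]{Temkin}
M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, Nonarchimedean and tropical geometry, Simons Symp., Springer, 2016, pp.~195--285; arXiv:1410.3079.

\bibitem[Tit66]{Tits}
J.~Tits, \emph{Normalisateurs de tores. I. Groupes de Coxeter \'etendus}, J. Algebra \textbf{4} (1966), 96--116.

\end{thebibliography}

\end{document}
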